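# Exact Absorption Edge and Subgap Tail of Weakly Disordered Peierls Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the optical conductivity of a Peierls chain with weak complex Gaussian backscattering, keeping all vertex corrections. Near the gap edge it converges to a universal curve given by Airy functions. A sharp inequality for the gap of the Dirac operator yields the exact exponent of the tail for $0.601\Delta\le\hbar\omega<2\Delta$. The same expression fails for $\hbar\omega\le0.32\Delta$. Factorizing the average of two Green functions underestimates the absorption exponentially throughout the gap.

---

A rigid Peierls chain is transparent below its gap $2\Delta$ and has a singular absorption threshold. Real chains show a rounded peak and a long subgap tail [1]. Zero-point and thermal lattice motion offer an explanation, since at optical frequencies they act as a static random backscattering potential [2]. Kim, McKenzie, and Wilkins (KMW) [3] computed the averaged Green function of the incommensurate model exactly. Using the approximation $\langle GG\rangle\approx\langle G\rangle\langle G\rangle$, they found numerically that the subgap spectra collapse onto one curve.

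Related calculations followed [4], and Bartosch [5] gave a formally exact method for fluctuating order, which he evaluated numerically for phase fluctuations. The closest work is that of Mostovoy and Knoester [6], who applied the optimal fluctuation method to *real* (commensurate) disorder. There the levels occur in pairs $\pm E$, so absorption reduces to a one-level problem. They found the optimal soliton-antisoliton pair and its action, and noted that factorization wrongly squares its probability. The *complex* disorder of Ref. [3] has no such pairing. Two distinct levels must be controlled at once, and to our knowledge neither the exact edge nor the exact tail has been obtained.

In this Letter we treat the complex model at weak disorder without factorization. We obtain (1) the universal line shape in closed form, on both sides of the peak; (2) the exact tail exponent over nearly 70% of the gap; (3) a proof that factorization gives the wrong exponent at every subgap frequency; and (4) a proof that the commensurate exponent fails at low frequency.

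We set $\hbar=v_F=\Delta=1$. The Hamiltonian is

$$
H=\begin{pmatrix}-i\partial_x&1+\xi\\ 1+\xi^*&i\partial_x\end{pmatrix},\qquad
\langle\xi(x)\xi^*(x')\rangle=\eta\,\delta(x-x'),\quad\langle\xi\xi\rangle=0 . \tag{1}
$$

The Gaussian noise $\xi=\xi_1+i\xi_2$ is read in the Stratonovich sense. Its weight is $e^{-\|\xi\|^2/\eta}$, and we call $\|\xi\|^2=\int|\xi|^2dx$ the *cost*. The Kubo formula involves the positive measure $K(dE,dE')$ defined by

$$
K(g_1^2\otimes g_2^2)=\big\langle\|1_{[0,1]}\,g_1(H)\,\sigma_3\,g_2(H)\|_{\rm HS}^2\big\rangle , \tag{2}
$$

where HS denotes the Hilbert-Schmidt norm. Since $\sigma_3^2=1$, both marginals of $K$ equal the density-of-states measure $\nu$. As in Ref. [3], all negative energies are occupied, spin is included, and $\sigma_0=e^2v_F/A\Delta$ for a chain of cross section $A$. We study the integrated absorption

$$
\Sigma(\omega)=\frac1{2\pi}\int_0^\omega\omega'\,\frac{\sigma(\omega')}{\sigma_0}\,d\omega'
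=K\{E>0>E',\ E-E'\le\omega\}. \tag{3}
$$

Let $\Sigma_{\rm fac}$ be its factorized counterpart. Define

$$
n(y)=\frac{\pi^{-2}}{{\rm Ai}^2(-y)+{\rm Bi}^2(-y)},\qquad
S(E)=4\big(\sqrt{1-E^2}-E\arccos E\big),
$$

$$
I(\omega)=4({\rm artanh}\,\kappa-\kappa),\qquad\kappa=\sqrt{1-\omega^2/4},\qquad
\omega_*=2\Big(\frac{\sqrt5-1}2\Big)^{5/2}\approx0.6006 .
$$

**Theorem.** As $\eta\to0$:

(A) For every real $y$, $\ \eta^{-1/3}\Sigma(2+\eta^{2/3}y)\to n(y)$. Thus, after integration over any window of $y$,

$$
\frac{\sigma(\omega)}{\sigma_0}\simeq\eta^{-1/3}F\Big(\frac{\omega-2}{\eta^{2/3}}\Big),\qquad
F(y)=\frac1\pi\frac{d}{dy}\,\frac1{{\rm Ai}^2(-y)+{\rm Bi}^2(-y)} . \tag{4}
$$

(B) For $\omega_*\le\omega<2$, $\ -\eta\ln\Sigma(\omega)\to I(\omega)$.

(C) For every $0<\omega<2$,

$$
\limsup\,[-\eta\ln\Sigma(\omega)]<2S(\omega/2)\le\liminf\,[-\eta\ln\Sigma_{\rm fac}(\omega)] . \tag{5}
$$

(D) For $0<\omega\le0.32$, $\ \limsup\,[-\eta\ln\Sigma(\omega)]<I(\omega)$.

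The function $n$ is the integrated density of states of a white-noise Schrödinger operator [7], and $I$ is the action found in Ref. [6]. What is new is that, and where, they govern the conductivity of the complex model.

*Phase equation.* We use the standard phase formalism [8]. At real energy put $\psi=r(e^{i\theta/2},e^{-i\theta/2})/\sqrt2$ and $V_E(\theta)=\sin\theta-E\theta$. Then

$$
\theta'=-2V_E'(\theta)-2\,{\rm Re}(\xi e^{-i\theta}),\qquad r'/r={\rm Im}[(1+\xi)e^{-i\theta}]. \tag{6}
$$

The phase diffuses in the potential $2V_E$ with diffusion constant $\eta$. Its mean velocity divided by $2\pi$ is $N(E)=\nu([0,E])$, which gives the known result [9]

$$
\frac1{N(E)}=\frac{2\pi/\eta}{1-e^{-4\pi E/\eta}}\int_0^{2\pi}I_0\Big(\frac4\eta\sin\frac u2\Big)e^{-2Eu/\eta}\,du . \tag{7}
$$

Here $I_0$ is a Bessel function, and $\nu$ is even. For $0<E<1$ the integrand is largest near $u=2\arccos E$, so $-\eta\ln N(E)\to S(E)$.

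Near the edge put $\ell=\eta^{-1/3}$, $E=1+z/2\ell^2$, and $u=t/\ell$. Using $I_0(Z)\sim e^Z/\sqrt{2\pi Z}$ and dominated convergence,

$$
\frac1{\ell N}\to\sqrt\pi\int_0^\infty t^{-1/2}e^{-zt-t^3/12}\,dt=\frac1{n(z)} . \tag{8}
$$

The last step is a standard Airy integral [10].

*Exact line shape at the edge.* The mechanism is that an electron and a hole near the edge feel the same potential, so transitions connect only identical envelopes.

Write $\psi_{1,2}=(f\pm i\tilde f)/\sqrt2$. The equation $H\psi=E\psi$ becomes

$$
f'=\xi_2f-(E+1+\xi_1)\tilde f,\qquad\tilde f'=(E-1-\xi_1)f-\xi_2\tilde f . \tag{9}
$$

The current $\sigma_3$ maps $(f,\tilde f)$ to $(i\tilde f,-if)$. Interchanging $f$ and $\tilde f$ turns $H[\xi]$ into $-H[\xi^*]$.

Rescale by $x=\ell t$, $\tilde f=-p/2\ell$, and $E=1+z/2\ell^2$. With independent standard Brownian motions $B_1,B_2$,

$$
\begin{aligned}
df&=\Big(1+\frac z{4\ell^2}\Big)p\,dt+\frac{p\circ dB_1}{2\sqrt2\,\ell^2}+\frac{f\circ dB_2}{\sqrt2\,\ell},\\
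dp&=-zf\,dt+\sqrt2\,f\circ dB_1-\frac{p\circ dB_2}{\sqrt2\,\ell}.
\end{aligned}\tag{10}
$$

As $\ell\to\infty$ the transfer matrices converge, locally uniformly in probability, to those of $h=-\partial_t^2+\sqrt2\,\dot B_1$. We pass to a subsequence along which this holds almost surely for $z=\pm i$.

The operator $h$ is almost surely self-adjoint, with the limit-point case at both ends [11], and its integrated density of states is $n$ [7]. For a solution that is square integrable at $+\infty$, the ratio $p(0)/f(0)$ lies in the Weyl disk of every interval $[0,R]$. That disk depends continuously on the transfer matrix, and for $h$ it shrinks to a point as $R\to\infty$. The same holds at $-\infty$. Hence the two decaying solutions converge, and so does the Green function built from them.

The components of the Green function involving $\tilde f$ carry a factor $1/\ell$ and vanish in the limit. For $A_e=2\ell^2(H-1)$ this gives $(A_e-z)^{-1}\to(h-z)^{-1}\oplus0$ weakly. The identity $\|(A_e-z)^{-1}u\|^2={\rm Im}\langle u,(A_e-z)^{-1}u\rangle/{\rm Im}\,z$ makes the convergence strong.

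The hole operator $A_h=2\ell^2(-H-1)$ leads to Eq. (10) with the components interchanged and $B_2\to-B_2$. It therefore has the *same* limit $h$. By the Stone-Weierstrass theorem, for continuous $g_1,g_2$ of compact support,

$$
g_1(A_e)\to g_1(h)\oplus0,\qquad g_2(A_h)\to0\oplus g_2(h)\qquad\text{strongly.} \tag{11}
$$

Let $K_\eta$ be $\ell K$, restricted to $E>0>E'$ and expressed in the variables $z=2\ell^2(E-1)$ and $z'=2\ell^2(-E'-1)$. The current interchanges the two components, so Eq. (11) and Fatou's lemma give

$$
\liminf K_\eta(g_1^2\otimes g_2^2)\ge\int g_1^2g_2^2\,dn .
$$

Every vague limit of $K_\eta$ thus dominates $\delta(z-z')\,dn(z)\,dz'$. By Eq. (8) its marginals are at most $dn$. The diagonal measure already exhausts these marginals, so it is the limit.

The condition $E-E'\le2+\eta^{2/3}y$ reads $z+z'\le2y$. The part of this region with $\min(z,z')<-R$ has mass at most $2n(-R)+o(1)$, and the rest is compact. Letting $R\to\infty$ proves (A).

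The curve $F$ has a single maximum, exactly at $y=0$. Indeed $F'\propto2\langle t\rangle^2-\langle t^2\rangle$, averaged with the weight in Eq. (8) at $z=y$. This vanishes at $y=0$ because ${\rm Bi}(0)=\sqrt3\,{\rm Ai}(0)$ and ${\rm Bi}'(0)=-\sqrt3\,{\rm Ai}'(0)$. Rescale two such weights to unit mass and unit mean. Their log-ratio has the form $c_0+c_1t+c_3t^3$, so they cross at most twice. Equal second moments would require three crossings, so there is no other zero.

*Least cost of narrowing the gap.* Let $\xi\in L^2$ now be deterministic and compactly supported. For $|E|<1$ put $\phi=\arccos E$. The solution decaying at $-\infty$ has $\theta=-\phi$ to the left of the support. Let $\Theta(E)$ be the value of $\theta-\phi$ at the right end of the support. It increases continuously with $E$, and the eigenvalues are the points where $\Theta\in2\pi\mathbb Z$.

Equation (6) gives

$$
\frac{d}{dx}\,2V_E(\theta)=-4V_E'^2-4V_E'\,{\rm Re}(\xi e^{-i\theta})\le|\xi|^2 . \tag{12}
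$$

Reaching $\theta=\phi$ therefore costs at least $S(E)$, and reaching $\phi-2\pi$ costs at least $S(-E)$. In particular a level at $E$ costs at least $S(|E|)$. Note that $S'=-4\phi$, so $S$ is decreasing and convex.

Call $\xi$ *neutral* if $-2\pi<\Theta(0)<0$. Every $\xi$ with cost below $S(0)=4$ is neutral. So is every real $\xi$, for which $\Theta(0)=-\pi$.

Suppose a neutral $\xi$ has innermost levels $E+d>0$ and $-(E-d)<0$, both in $(-1,1)$. Put $\phi_\pm=\arccos(E\pm d)$. The phase $\theta$ of the upper level runs from $-\phi_+$ to $\phi_+$. Write the phase of the lower level as $-\pi-\chi$; then $\chi$ runs from $-\phi_-$ to $\phi_-$.

Introduce $a=(\theta+\chi)/2$, $b=(\theta-\chi)/2$, $c=\cos a$, and $s=\sin a$. Equation (6) becomes

$$
a'=-X-2c\,\zeta_1,\qquad b'=Y-2s\,\zeta_2, \tag{13}
$$

$$
X=2(c\cos b-E),\qquad Y=2(s\sin b+d),\qquad\zeta_1+i\zeta_2=\xi e^{-ib}.
$$

The path runs from $-(a_e,b_e)$ to $(a_e,b_e)$, where $a_e=(\phi_++\phi_-)/2$ and $b_e=(\phi_+-\phi_-)/2$.

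**Gap inequality.** Let $\omega_*\le\omega<2$. If $H$ has a positive and a negative spectral point at most $\omega$ apart, then $\|\xi\|^2\ge I(\omega)$.

This is a two-level relative of the Keller estimates for Dirac operators [12].

*Proof.* Suppose $\|\xi\|^2<I(\omega)$. Since $I(\omega)\le I(\omega_*)\approx3.68<4$, every $t\xi$ with $0\le t\le1$ is neutral. The gap around zero varies continuously with $t$, so we may assume its width is exactly $\omega$. Put $E=\omega/2$ and $\phi=\arccos E$.

If one edge of this gap is $\pm1$, the other is a level of modulus $2E-1$, with $E>1/2$. It costs at least $S(2E-1)$. This is at least $I(2E)$, because both vanish at $E=1$ and

$$
-\partial_ES(2E-1)=16\arcsin\sqrt{1-E}\ \ge\ 4\sqrt{1-E^2}/E=-\partial_EI(2E).
$$

Otherwise Eq. (13) applies. For any $C^1$ function $W(a,b)$, completing the squares in $\zeta_1,\zeta_2$ gives

$$
\frac{dW}{dx}\le|\xi|^2+\mathcal H,\qquad\mathcal H=-XW_a+YW_b+c^2W_a^2+s^2W_b^2 . \tag{14}
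$$

It suffices to find a $W$ with $\mathcal H\le0$ that increases by at least $I(\omega)$ along the path. Take

$$
W=(1-\mu)V_{E+d}(\theta)+(1+\mu)V_{E-d}(\chi)+\int_0^aq(a')\,da',\qquad\mu=\frac d{2E}, \tag{15}
$$

$$
q=4(G_0-E\mu^2)_+,\qquad G_0=\frac{(c-E)s^2}{2c^2}\qquad(|a|\le\phi),
$$

with $q=0$ for $|a|>\phi$. Note that $|\mu|<1/2$.

The frequency restriction enters through the bound $G_0\le E$. This is equivalent to $E\ge c(1-c^2)/(1+c^2)$. The right side is largest at $c^2=\sqrt5-2$, where it equals $\omega_*/2$.

Since $W_a=X+\mu Y+q$ and $W_b=-Y-\mu X$,

$$
\mathcal H=-(1-\mu^2)(s^2X^2+c^2Y^2)+q\,(X\cos2a+2\mu c^2Y)+c^2q^2 . \tag{16}
$$

This is nonpositive where $q=0$. Where $q>0$, write $q=4(1-\mu^2)G$ and $G=s^2c\rho$. Completing the squares in $X$ and $Y$ gives

$$
\mathcal H=4(1-\mu^2)s^2c^2\big[\rho^2-|(\cos b,\sin b)-\mathbf w|^2\big],\qquad
\mathbf w=\Big(\frac Ec+\rho\cos2a,\ \frac{2\mu G-d}s\Big). \tag{17}
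$$

So $\mathcal H\le0$ for all $b$ if the disk of radius $\rho$ about $\mathbf w$ lies in the unit disk.

Put $D=E-G=(E-G_0)/(1-\mu^2)\ge0$. Then $G_0-G=\mu^2D$, $w_2=-2\mu D/s$, and

$$
1-\rho-w_1=\frac{2c\mu^2D}{s^2}\ge0,\qquad1-\rho+w_1=\frac{c-E+2D}c\ge\frac{2D}c .
$$

Adding these shows $\rho\le1$. Multiplying them shows $(1-\rho)^2-w_1^2\ge w_2^2$. Hence $|\mathbf w|\le1-\rho$, as required.

The path traverses the whole support of $q$. To see this, note that $(E/c,-d/s)$ differs from $\mathbf w$ by $\rho(\cos2a,\mu\sin2a)$, so it lies in the unit disk wherever $q>0$. Because $E=\cos a_e\cos b_e$ and $d=-\sin a_e\sin b_e$, this says $(c^2-\cos^2a_e)(c^2-\cos^2b_e)\le0$. As $|b_e|\le a_e<\pi/2$, it forces $|a|\le a_e$.

Integrating Eq. (14), and using $S(E\pm d)\ge S(E)\mp4\phi d$, we find

$$
\begin{aligned}
\|\xi\|^2&\ge\tfrac{1-\mu}2S(E+d)+\tfrac{1+\mu}2S(E-d)+8\int_0^\phi(G_0-E\mu^2)\,da\\
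&\ge S(E)+4\mu\phi d-8E\mu^2\phi+8\int_0^\phi G_0\,da=I(\omega).
\end{aligned}\tag{18}
$$

The terms in $\mu$ cancel because $d=2E\mu$, and direct integration gives $8\int_0^\phi G_0\,da=I(\omega)-S(E)$. This contradicts our assumption. ∎

*Two absorbing fluctuations.* The first is the real soliton-antisoliton pair [6]. With $\kappa=\sqrt{1-E^2}$,

$$
\xi=-\frac{2\kappa^2}{1+E\cosh2\kappa x}. \tag{19}
$$

It has levels $\pm E$ and cost $I(2E)$. After truncation at large $|x|$, it shows that the gap inequality is sharp.

The second is a bound pair of complex wells. Let $\theta(x)$ be the odd solution of $\theta'=2V_E'(\theta)$, and set $v(x)=V_E'(\theta(x))=\kappa^2/(E+\cosh2\kappa x)$. By Eq. (6), the well $\xi_A=-2ve^{i\theta}$ has cost $S(E)$ and binds a normalized state $\psi_A$ at energy $E$, with $r^2=v/\phi$. The well $\xi_B(x)=\xi_A^*(x-R)$ binds a state at $-E$.

Between the wells $\theta(x)+\theta(x-R)$ is exponentially small, so their overlap is positive:

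$$
\Omega={\rm Re}\int\xi_A^*\xi_B\,dx=16\kappa^4Re^{-2\kappa R}+O(e^{-2\kappa R}).
$$

The sum $\xi_A+\xi_B$ costs $2S(E)+2\Omega$. For this sum, $\langle\psi_A,H\psi_A\rangle=E-\Omega/2\phi$ and $\|(H-E)\psi_A\|^2=O(e^{-2\kappa R})$.

If $H$ has no spectrum in $(0,\beta)$, then $H(H-\beta)\ge0$. The lowest positive level is therefore at most

$$
\frac{\|H\psi_A\|^2}{\langle\psi_A,H\psi_A\rangle}=E-\frac\Omega{2\phi}+O(e^{-2\kappa R}).
$$

The symmetry $H[\xi]\to-H[\xi^*]$ gives the same bound for the modulus of the highest negative level.

Given $0<\omega<2$, choose $E=\omega/2+3\Omega/8\phi$, with $\Omega$ and $\phi$ evaluated at $\omega/2$. Up to $O(e^{-2\kappa R})$, the gap is then at most $\omega-\Omega/4\phi$ and the cost is $2S(\omega/2)-\Omega$. For large $R$ the gap is strictly below $\omega$ and the cost is strictly below $2S(\omega/2)$. Both inequalities survive a distant truncation.

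This fluctuation is neutral. Each well costs less than 4, so by Eq. (12) neither can push the zero-energy phase out of its basin. Between the wells that phase relaxes to $-\pi/2+o(1)$.

For any neutral fluctuation the innermost transition is allowed. Its matrix element is

$$
M=\langle\psi_+,\sigma_3\psi_-\rangle=-i\int r_+r_-\cos a\,dx\ne0 . \tag{20}
$$

Indeed, by Eq. (13), $a$ can cross a zero of $\cos a$ only upward. It starts and ends in $(-\pi/2,\pi/2)$, so it never leaves that interval.

*From cost to conductivity.* We now justify the optimal fluctuation estimate for white noise on the infinite chain.

Divide the chain into unit cells. On one cell, taken as $[0,1]$, let $T(x)$ be the zero-energy transfer matrix of Eq. (9), and let $\tau=\sup\|T\|$. Since $\det T=1$, the inverse has the same norm. A function in the domain of $H$ has the form $u=Tw$, with $Hu=JTw'$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This also defines $H$ for white noise. With norms taken on the cell,

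$$
\sup|w|\le\tau(\|u\|+\|Hu\|),\qquad\sup|u|\le\tau^2(\|u\|+\|Hu\|). \tag{21}
$$

All moments of $\tau$ are bounded uniformly for $\eta\le1$.

Suppose another potential has transfer matrix $\tilde T$ with $\sup\|T-\tilde T\|\le\varepsilon$. Define

$$
\tilde u(x)=\tilde T(x)\big[w(x)+x\,\big(\tilde T(1)^{-1}T(1)-1\big)w(1)\big].
$$

This agrees with $u$ at both ends of the cell, and Eq. (21) gives

$$
\|\tilde u-u\|+\|\tilde H\tilde u-Hu\|\le C\varepsilon\,(\|u\|+\|Hu\|), \tag{22}
$$

where $C$ depends only on a bound for the transfer matrices. Approximate eigenfunctions can thus be carried between the two operators cell by cell. The relative error does not grow with the number of cells.

We also use the Freidlin-Wentzell theorem [13]. In the uniform norm, $T$ obeys a large-deviation principle at speed $1/\eta$. Its rate $\Lambda(T)$ is the least cost of a potential producing $T$, and the level sets of $\Lambda$ are compact.

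(i) *Lower bound on $\Sigma$.* Let $\tilde\xi$ be neutral, with innermost levels $E_\pm\in(-1,1)$ less than $\omega$ apart. Fix intervals $Q_\pm$ centered on $E_\pm$ such that $Q_+\times Q_-$ lies in the region of Eq. (3). Cut off the two eigenfunctions smoothly inside a large interval $[-R,R]$.

With probability at least $e^{-(\|\tilde\xi\|^2+o(1))/\eta}$, all $2R$ random transfer matrices lie within $\varepsilon$ of those of $\tilde\xi$. Equation (22) then gives approximate eigenfunctions $u_\pm$ of $H$, supported in $[-R,R]$. For large $R$ and small $\varepsilon$, they lie almost entirely in the ranges of the spectral projections $P_{Q_\pm}$, and $\langle u_+,\sigma_3u_-\rangle$ is close to $M$. Hence $\|1_{[-R,R]}P_{Q_+}\sigma_3P_{Q_-}\|_{\rm HS}\ge|M|/2$ on this event, and

$$
\limsup\,[-\eta\ln\Sigma(\omega)]\le\|\tilde\xi\|^2 . \tag{23}
$$

Equation (19) with $2E\uparrow\omega$ gives half of (B). The pair of wells gives the strict inequality in (C).

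(ii) *Upper bound on $\Sigma$.* Fix a small $\delta>0$ and put $m=\lceil\eta^{-2}\rceil$. Use the filter

$$
g_E(\lambda)=\Big[\frac{\sin((\lambda-E)/\delta)}{(\lambda-E)/\delta}\Big]^m .
$$

Its Fourier transform is supported in $[-L,L]$ with $L=m/\delta$. The Dirac equation propagates at unit speed for any potential, so $g_E(H)$ has range at most $L$.

The filter is at least $5/6$ for $|\lambda-E|\le\delta/\sqrt m$. Thus $\Sigma(\omega)$ is at most a constant times a sum of $O(m/\delta^2)$ terms $K(g_E^4\otimes g_{E'}^2)$, with $E\ge0\ge E'$ and $E-E'\le\omega$.

Call $E$ *active* if some nonzero $u$ supported in $[-4L,4L]$ has $\|(H-E)u\|\le3\delta\|u\|$. For $u=g_E(H)u_0$, the spectral theorem gives

$$
\|(H-E)u\|^2\le4\delta^2\|u\|^2+4\delta^2\,4^{-m}\|u_0\|^2 .
$$

If $E$ is not active and $u_0$ is supported in $[-3L,3L]$, it follows that $\|g_E(H)u_0\|\le2^{-m}\|u_0\|$.

Each term $K(g_E^4\otimes g_{E'}^2)$ is the average of $\|g_{E'}(H)\sigma_3g_E(H)k\|^2$. Here $k$ is a column of the kernel of $g_E(H)$ at a point $x$; we sum over the two columns and integrate over $x\in[0,1]$. By Eq. (21), $\|k\|\le C\tau^2$. The term is therefore at most $C\langle\tau^41_{\mathcal A}\rangle+C4^{-m}$, where $\mathcal A$ is the event that some pair $E,E'$ as above is active. By Hölder's inequality it remains to bound $\Pr(\mathcal A)$.

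Cover the compact set $\{\Lambda\le4\}$ by finitely many open balls of radius at most $\varepsilon$, with centers $T_j$ in that set. By lower semicontinuity of $\Lambda$, we can choose them so small that ball $j$ has probability at most $e^{-(1-\varepsilon)\Lambda(T_j)/\eta}$ for small $\eta$. The complement of their union has probability at most $e^{-(4-o(1))/\eta}$.

In each cell meeting $[-4L,4L]$, replace $\xi$ by a least-cost potential for the center of the first ball containing $T$. Call the result $\tilde\xi$, and set it to zero elsewhere. For one cell, the average of $e^{(1-2\varepsilon)\,{\rm cost}/\eta}$ over the balls is at most $1+O(e^{-c_0/\eta})$ for some $c_0>0$. The cells are independent, and their number is polynomial in $1/\eta$. Chebyshev's inequality therefore gives

$$
\Pr\{\text{a cell is uncovered, or }\|\tilde\xi\|^2\ge\Lambda_0\}\le e^{-(4-o(1))/\eta}+2e^{-(1-2\varepsilon)\Lambda_0/\eta}. \tag{24}
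$$

If $\mathcal A$ occurs and all cells are covered, Eq. (22) shows that $\tilde H$ has spectrum within $\delta'=O(\delta+\varepsilon)$ of both $E$ and $E'$. Either $\tilde H$ has a level in $[-\delta',\delta']$, or the gap inequality applies at $\omega+2\delta'$. In both cases

$$
\|\tilde\xi\|^2\ge\min\{S(\delta'),\,I(\omega+2\delta')\}.
$$

Insert this in Eq. (24), let $\eta\to0$, and then let $\delta,\varepsilon\to0$. Since $I(\omega)<4$, this completes (B).

(iii) *The factorized spectrum.* Factorization replaces $K$ by the positive measure

$$
K_{\rm fac}(g_1^2\otimes g_2^2)=\int dx\,{\rm Tr}\big[\langle g_1^2(H)(0,x)\rangle\,\sigma_3\,\langle g_2^2(H)(x,0)\rangle\,\sigma_3\big].
$$

For our filters the averaged kernels vanish when $|x|>2L$. By the Cauchy-Schwarz inequality their entries are bounded by $\nu(g_E^2)$. Hence $K_{\rm fac}(g_E^2\otimes g_{E'}^2)\le CL\,\nu(g_E^2)\,\nu(g_{E'}^2)$.

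Equation (7) gives $\nu(g_E^2)\le e^{-(S(|E|+2\delta)-o(1))/\eta}$, where we set $S=0$ beyond 1. By convexity, $S(|E|+2\delta)+S(|E'|+2\delta)\ge2S(\omega/2+2\delta)$. Summing over the filters and letting $\delta\to0$ completes (C).

Finally, $I(0.32)\approx6.13$ exceeds $2S(0.16)\approx6.09$. The derivative of $I(2E)-2S(E)$ is $8\phi-4\tan\phi$, which is negative for $E\le0.16$. Thus $I(\omega)>2S(\omega/2)$ for all $\omega\le0.32$, and (D) follows from (C). ∎

*Consequences for measured spectra.* Equation (4) shows that the collapse found by KMW has an exact counterpart, which extends above the peak. From tabulated Airy functions, the limiting curve has peak position, height, and low-frequency half-width

$$
\hbar\omega_{\rm peak}=2\Delta,\qquad
\frac{\sigma_{\rm peak}}{\sigma_0}=\frac{|{\rm Ai}'(0)|}{4\pi{\rm Ai}(0)^3}\,\eta^{-1/3}\approx0.460\,\eta^{-1/3},\qquad
\frac\Gamma{\omega_{\rm peak}}\approx0.66\,\eta^{2/3}.
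$$

The factorized calculation gave the fit $\Gamma/\omega_{\rm peak}=\eta^{0.62}(0.414+0.077\eta)$ [3]. The width that KMW matched with $\eta=0.15$ in polyacetylene corresponds to $\eta\approx0.09$ in the limiting formula. This comparison is only indicative, since we have not bounded the corrections at finite $\eta$.

The tail of the limiting curve is $F(y)\simeq2|y|e^{-4|y|^{3/2}/3}$. It joins (B), because $I\simeq\frac43(2-\omega)^{3/2}$ near the edge. The factorized exponent there is at least twice as large. At $\omega=1.2$ the exact exponent is $1.19/\eta$, while the factorized one is at least $1.95/\eta$.

Statements (A) and (B) also hold for the commensurate chain, with real noise of strength $\eta/2$. The proofs are the same, with Eq. (7) replaced by the Ovchinnikov-Erikhman formula [14]. Phase noise therefore changes neither the edge nor the tail exponent above $\omega_*$. At low frequency it is decisive. The commensurate exponent $I(\omega)$ diverges as $\omega\to0$, whereas the incommensurate exponent stays below 8. A similar change of the optimal fluctuation from one well to two occurs for excitons in disordered semiconductors [15].

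In conclusion, we have determined the absorption edge of the weakly disordered incommensurate Peierls chain, and its tail exponent for $\omega\ge\omega_*$, with all vertex corrections. The exponent departs from $I(\omega)$ somewhere between $0.32$ and $0.601$. We have not located that point. Below $\omega_*$ we have only bounds on the exponent, and we have not computed the prefactor of the tail.
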